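\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\p}{\partial}

\title{Mass Formula for Charged Rotating Black Holes in Arbitrary
Dimensions: Beyond Slow Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The charged rotating black holes of Einstein--Maxwell theory are not known in
closed form in dimension $D>4$. We obtain their mass $M(S,J_i,Q)$ in closed form
through order $Q^4$. The result is exact in all the independent angular momenta,
and holds in every dimension, at any nonzero temperature, with zero or negative
cosmological constant. For asymptotically flat black holes with equal spins in
odd dimensions we also obtain the order $Q^6$. The formulae reproduce the
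Kerr--Newman--AdS and slowly rotating results. Their extremal limit gives
analytically a seven dimensional coefficient that Mao and L\"u recently
conjectured from numerical data.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The equilibrium thermodynamics of a black hole is contained in one function, the
mass $M(S,J_i,Q)$ expressed through the entropy, the angular momenta and the
charge. In four dimensions this is the Christodoulou--Ruffini formula \cite{CR},
or its anti-de Sitter (AdS) extension \cite{CCK}, and the Smarr formula
\cite{Smarr} is its Euler relation. In higher dimensions the function is known
for neutral black holes \cite{MP,GLPP,GPP} and for static ones. It is unknown
when both charge and rotation are present, because no analogue of the
Kerr--Newman metric has been found.

Modak's thesis \cite{Modak}, based on \cite{BMMS}, approached this problem
through the Komar charge of the horizon generator $\chi$. It obtained the
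identity $K_\chi=2ST$ and a Smarr formula in any dimension. The metric used there
has one rotation parameter $a$ and solves the field equations only to first order
in $a$, and a term of order $a^2Q^2$ has to be discarded. The Smarr formula itself
is known to hold without this approximation \cite{GMT,KNP}. It is only a scaling
relation, however, and does not determine the mass or the temperature.

Several partial results are available. The slowly rotating solutions
\cite{Aliev,Gray} fix $M$ to order $J^2$, and the test Maxwell field
\cite{Aliev} fixes it to order $Q^2$. There are numerical solutions
\cite{KNP,HS}, and effective descriptions at large $D$, in the ultraspinning
regime and for large AdS black holes \cite{AEL,CEV,BLLM}. Closed form solutions
exist if the Maxwell equation is modified \cite{DL}. Direct expansions beyond
order $Q^2$ at finite spin have dealt with equal spins in odd dimensions, mostly
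at extremality. Navarro-L\'erida \cite{NL} reached order $Q^4$ in five
dimensions, and the extremal five dimensional fields were taken further in
\cite{Note}. Extremal solutions in higher odd dimensions were found to third order
in \cite{AKN}. Recently Mao and L\"u \cite{ML} solved the fourth order
equations numerically for the extremal equal-spin black hole in $D=7$. They
conjectured an exact value for the $Q^4$ term of the mass and asked for an
analytic derivation. We know of no calculation of this term for general unequal
spins, or for general spin in even $D>4$.

We compute it by comparison with the exactly known Kaluza--Klein (KK) black hole
\cite{KMNV,Wu,WW}, which carries a dilaton. The dilaton does not affect the metric
at order $Q^2$, a fact familiar from weakly charged dilatonic black holes
\cite{AKN2,BP}. We show that its effect on the mass at order $Q^4$ is a single
integral over the neutral background, and we evaluate that integral. The idea of
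finding thermodynamic corrections without finding the corrected metric is the one
used by Reall and Santos \cite{RS} for higher derivative terms.

\subsection{Outline of the paper}

In section \ref{sec:pot} we use the Killing symmetries to relate the horizon
potentials of the two theories. In section \ref{sec:int} we evaluate the
resulting integral for arbitrary spins. Section \ref{sec:mass} contains the main
result, the mass formula \eqref{mass}, and compares it with known limits. In
section \ref{sec:six} we derive the sixth order term \eqref{g3} for equal spins.
Section \ref{sec:disc} discusses the scope of the results. The exact solution that
we take from the literature is stated in the appendix.

\section{Killing symmetries and the horizon potential}\label{sec:pot}

\subsection{Weakly charged black holes}

Let $D=2n+1+\epsilon\ge4$, with $\epsilon=0$ or $1$, so that there are $n$
rotation planes. In units $G=\hbar=1$ the Lagrangian is $\sqrt{-g}\,L/16\pi$, with
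\begin{equation}
L=R+\frac{(D-1)(D-2)}{\ell^2}-\frac14F^2 .
\label{EM}
\end{equation}
The asymptotically flat case is $\ell=\infty$. For two-forms we write
$X\cdot Y=X_{\mu\nu}Y^{\mu\nu}$. The horizon generator is
$\chi=\p_t+\sum_i\Omega_i\p_{\phi_i}$. With $A$ vanishing at infinity, the charge
and the potential are
\begin{equation}
Q=\frac1{16\pi}\oint\sqrt{-g}\,F^{rt},\qquad \Phi=\chi^\mu A_\mu\big|_{\rm horizon},
\label{QPhi}
\end{equation}
and the first law is $dM=TdS+\sum_i\Omega_idJ_i+\Phi\,dQ$ \cite{GMT,PS}.

We expand in $Q$ at fixed $S$ and $J_i$. In the main text, $r_+$, $a_i$, $m$
and $M_0$ refer to the \emph{neutral} black hole with the given $S$ and $J_i$.
Its data, including the functions $U$, $W$, $h=m/U$, the one-form $k$ and the
volume factor $\cV$, are listed in the appendix. We define
\begin{equation}
\alpha_i=\frac{a_i^2}{r_+^2},\quad b=1+\frac{r_+^2}{\ell^2},\quad
\beta=\frac{D-1}{D-2},\quad q=\frac{16\pi Q}{(D-3)\cV m},\quad
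\Phi_1=bq=\frac{4\pi r_+Q}{(D-3)S}.
\end{equation}

We make the two usual assumptions of such a perturbation theory.
\begin{enumerate}
\item[(i)] The solution is stationary and invariant under the $n$ rotations. It
has a regular nondegenerate horizon, the same asymptotics as the neutral black
hole, and an expansion in powers of $Q$.
\item[(ii)] The neutral black hole has no zero mode. That is, a regular,
decaying, invariant solution of the linearised Einstein and Maxwell equations with
$\delta S=\delta J_i=\delta Q=0$ is pure gauge.
\end{enumerate}
The second assumption excludes the special spins at which new stationary
branches bifurcate \cite{Dias}. It makes each order of the expansion unique. By
charge conjugation the metric is then even in $q$ and the gauge field is odd. At
first order $A=q\cA$, where
\begin{equation}
\cA=hk,\qquad f=d\cA .
\end{equation}
This test field has potential $b$ and charge $Q/q$.

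\subsection{An integral identity}

From now on $\int X$ means $\int\sqrt{-g}\,X\,d^{D-1}x$ over a slice of constant
$t$ outside the horizon. Let $G$ be a two-form on the neutral background with
$\nabla_\mu G^{\mu\nu}=0$, and let $\omega$ be a one-form. Suppose that both are
invariant under the Killing fields, that $G$ and $d\omega$ are regular on the
horizon, and that they fall off like a Coulomb field and its potential. Define
$Q[G]$ and $\Phi[\omega]$ as in \eqref{QPhi}.

The one-form $\hat\omega=\omega-\Phi[\omega]dt$ is, in a suitable gauge, smooth
at the bifurcation surface. We have
$\frac12G\cdot d\omega=\nabla_\mu(G^{\mu\nu}\hat\omega_\nu)$. On integrating, the
inner boundary does not contribute, because the current is smooth and $\chi$
vanishes there. At infinity only the term $-\Phi[\omega]dt$ survives. Hence
\begin{equation}
\frac12\int G\cdot d\omega=-16\pi\,\Phi[\omega]\,Q[G].
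\label{green}
\end{equation}

\subsection{Comparison with the Kaluza--Klein black hole}

The KK black hole solves the equations of
\begin{equation}
L_{\rm KK}=R-\frac\beta4(\nabla\psi)^2-\frac14e^{\beta\psi}F^2
+\frac{D-1}{\ell^2}\Big[(D-3)e^{-\frac{\psi}{D-2}}+e^{\frac{(D-3)\psi}{D-2}}\Big].
\label{KK}
\end{equation}
Take it at the same $S$, $J_i$ and $Q$ as the Einstein--Maxwell black hole. From
the appendix,
\begin{equation}
F_{\rm KK}=qf+O(q^3),\qquad \psi=q^2h+O(q^4).
\end{equation}
The scalar potential in \eqref{KK} is stationary at $\psi=0$, where it equals the
cosmological term of \eqref{EM}. The dilaton therefore first enters the Einstein
equation at order $q^4$. At order $q^2$ the two metrics obey the same linear
equation with the same source, and neither changes the asymptotic boundary metric.
By (ii) they agree at this order, up to a change of coordinates.

It follows that $\delta A=A-A_{\rm KK}$ starts at order $q^3$. Subtracting the two
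Maxwell equations shows that, at this order,
\begin{equation}
G=d\,\delta A-\beta q^3hf
\end{equation}
is divergence free on the neutral background. Also $Q[G]=0$, since the two charges
are equal. We now use \eqref{green} twice, for the pair $(G,\cA)$ and for the
pair $(f,\delta A)$:
\begin{equation}
\int f\cdot d\,\delta A=\beta q^3\int hf^2,\qquad
\frac12\int f\cdot d\,\delta A=-16\pi\,\frac Qq\,(\Phi-\Phi_{\rm KK}).
\end{equation}
The unknown field $\delta A$ can be eliminated between these equations, leaving
\begin{equation}
\Phi-\Phi_{\rm KK}=\frac{\beta q^4}{16\pi Q}\,I+O(q^5),\qquad I=-\frac12\int hf^2 .
\label{dPhi}
\end{equation}
Since $\Phi=(\p M/\p Q)_{S,J_i}$, this determines the mass at order $Q^4$. Neither
the third order gauge field nor the fourth order metric is needed.

\section{Evaluation of the dilaton integral}\label{sec:int}

At order $q^2$ the dilaton equation of \eqref{KK} reads
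\begin{equation}
\Box h+\frac{2(D-3)}{\ell^2}\,h=\frac12f^2 .
\label{dil}
\end{equation}
In Kerr--Schild coordinates $g^{\mu\nu}=\bar g^{\mu\nu}-hk^\mu k^\nu$, where
$\bar g$ and $k$ are independent of $m$. Moreover $k^\mu\p_\mu h=\p_rh$ and
$\sqrt{-g}\propto rU$. Therefore
$\Box h=\bar\Box h-(h/r)\,\p_r(r\p_rh)$. Equation \eqref{dil} holds for every $m$,
and $f^2$ has no term linear in $m$. The terms linear in $m$ on the left thus
cancel among themselves, and
\begin{equation}
f^2=-\frac{2h}{r}\,\p_r(r\p_rh).
\end{equation}
Put $\rho=r^2$ and $u=1/U$. Let a prime denote $\p_\rho$, and let
$\langle\ \rangle$ denote the average over the unit sphere $S^{D-2}$. Using the
measure \eqref{measure} and $m=bW(r_+^2)/r_+^2$, we find
\begin{equation}
I=2\cV mb^2\,\cE,\qquad
\cE=\frac{W(r_+^2)^2}{r_+^4}\int_{r_+^2}^\infty\big\langle u\,(\rho u')'\big\rangle\,d\rho .
\label{Edef}
\end{equation}
The quantity $\cE$ depends only on the ratios $\alpha_i$, and not on $\ell$.

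\subsection{Six and higher dimensions}

Let $e_A$, $A=1,\dots,D-1$, be the Cartesian components of a point on the unit
sphere. Let the list $a_A$ contain each $a_i$ twice, together with one zero if $D$
is even. Then
\begin{equation}
W(\rho)=\prod_A(\rho+a_A^2)^{1/2},\qquad U=W(\rho)\,\Lambda_\rho(e),\qquad
\Lambda_\rho(e)=\sum_A\frac{e_A^2}{\rho+a_A^2}.
\end{equation}
We first compute $Z(\rho_1,\rho_2)=\langle u(\rho_1)u(\rho_2)\rangle$ for
$\rho_1<\rho_2$. Consider the mean of $1/(\Lambda_{\rho_1}(X)\Lambda_{\rho_2}(X))$
over $X\in\mathbb R^{D-1}$ with weight $\pi^{-(D-1)/2}e^{-|X|^2}$. In polar
coordinates the radial integral gives $1/C_D$, where
\begin{equation}
C_D=\frac{(D-3)(D-5)}4 .
\end{equation}
It converges for $D\ge6$. Alternatively we can write
$1/\Lambda=\int_0^\infty e^{-t\Lambda}dt$ for each factor and do the Gaussian
integrals. Equating the two results,
\begin{equation}
Z(\rho_1,\rho_2)=C_D\int_0^\infty\!\!\int_0^\infty
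\frac{dt_1\,dt_2}{\prod_A\mathcal P(a_A^2)^{1/2}},
\end{equation}
where
$\mathcal P(\zeta)=(\rho_1+\zeta)(\rho_2+\zeta)+t_1(\rho_2+\zeta)+t_2(\rho_1+\zeta)$.

We now use the roots of this quadratic as variables, as in Dixon's evaluation of
multiple beta integrals \cite{Dixon}. Writing
$\mathcal P=(y_1+\zeta)(y_2+\zeta)$, we have
\begin{equation}
t_1=\frac{(y_1-\rho_1)(y_2-\rho_1)}{\rho_2-\rho_1},\qquad
t_2=\frac{(\rho_2-y_1)(y_2-\rho_2)}{\rho_2-\rho_1}.
\end{equation}
The quadrant $t_1,t_2>0$ becomes $\rho_1<y_1<\rho_2<y_2$, and the Jacobian is
$(y_2-y_1)/(\rho_2-\rho_1)$. Hence
\begin{equation}
(\rho_2-\rho_1)\,Z(\rho_1,\rho_2)
=C_D\int_{\rho_1}^{\rho_2}dy_1\int_{\rho_2}^\infty dy_2\,
\frac{y_2-y_1}{W(y_1)W(y_2)} .
\label{twopt}
\end{equation}

Two consequences are needed. The limit $\rho_2\to\rho_1$ gives
\begin{equation}
Z(\rho)\equiv\langle u^2\rangle=\frac{C_D}{W(\rho)}\int_\rho^\infty\frac{y-\rho}{W(y)}\,dy .
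\label{Z}
\end{equation}
Next, apply $\p_{\rho_1}\p_{\rho_2}^2$ to \eqref{twopt} and then set
$\rho_1=\rho_2$. This gives
$2\langle u'^2\rangle-\langle uu''\rangle=C_D/W^2$. Together with
$Z''=2\langle u'^2\rangle+2\langle uu''\rangle$, it implies
$\langle uu''\rangle=Z''/3-C_D/(3W^2)$. Thus
\begin{equation}
\big\langle u(\rho u')'\big\rangle
=\Big(\frac{\rho Z'}3+\frac Z6\Big)'-\frac{C_D\,\rho}{3W^2}.
\label{total}
\end{equation}
We substitute \eqref{total} and \eqref{Z} in \eqref{Edef} and rescale the
integration variable by $r_+^2$. The result is
\begin{equation}
\cE=\frac{(D-3)(D-5)}{12}\int_1^\infty
\left[\frac{1+(\tau-\frac12)(y-1)}{P(y)}-\frac{y}{P(y)^2}\right]dy
\qquad(D\ge6),
\label{E}
\end{equation}
where
\begin{equation}
P(y)=y^{\epsilon/2}\prod_{i=1}^n\frac{y+\alpha_i}{1+\alpha_i},\qquad
\tau=P'(1)=\frac\epsilon2+\sum_{i=1}^n\frac1{1+\alpha_i}.
\end{equation}
The integrand is rational in $y$ for odd $D$ and in $\sqrt y$ for even $D$. So
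$\cE$ is an elementary function of the spins in every dimension.

\subsection{Five and four dimensions}

For $D=5$ we have $U=\rho+a_1^2\mu_2^2+a_2^2\mu_1^2$, so that $u'=-u^2$. Then
\eqref{total} holds with $C_D=0$, even before averaging. Since $\mu_1^2$ is
uniformly distributed on $[0,1]$, we get $Z=1/W$.

For $D=4$ we have $u=r/(r^2+a^2\cos^2\theta)$, and
$u\,\p_r(r\p_ru)=r\,{\rm Re}\,(r+ia\cos\theta)^{-4}$. The average of this is
$r(3r^2-a^2)/[3(r^2+a^2)^3]$. The radial integrals give
\begin{equation}
\cE=\frac{3+\alpha_1+\alpha_2-\alpha_1\alpha_2}{6}\quad(D=5),\qquad
\cE=\frac{3+\alpha_1}{12}\quad(D=4).
\label{E45}
\end{equation}

\section{The mass formula and the identity $K_\chi=2ST$}\label{sec:mass}

\subsection{Derivation of the mass formula}

It remains to express $\Phi_{\rm KK}$ through $S$, $J_i$ and $Q$. Denote the
parameters of the KK solution by $\hat r_+$, $\hat a_i$, $\hat m$ and $s$, with
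$c^2=1+s^2$. Define
\begin{equation}
\eta^2=\frac{c^2}{1-s^2\hat r_+^2/\ell^2},\qquad \tilde r=\eta\,\hat r_+,\qquad
\tilde a_i^2=\frac{c^2\hat a_i^2}{1+s^2\hat a_i^2/\ell^2}.
\end{equation}
These satisfy
\begin{equation}
\frac{\tilde r^2+\tilde a_i^2}{\tilde\Xi_i}=\eta^2\,\frac{\hat r_+^2+\hat a_i^2}{\hat\Xi_i},
\quad
\tilde\Xi_i=\frac{\hat\Xi_i}{1+s^2\hat a_i^2/\ell^2},\quad
1+\frac{\tilde r^2}{\ell^2}=\frac{1+\hat r_+^2/\ell^2}{1-s^2\hat r_+^2/\ell^2}.
\end{equation}
Substitution in \eqref{KKdata} and \eqref{neutral} shows that the neutral black
hole with parameters $(\tilde r,\tilde a_i)$ has entropy $\eta^{D-3}S$ and angular
momenta $\eta^{D-3}J_i$. It also shows that
\begin{equation}
\Phi_{\rm KK}=\frac{4\pi\tilde r\,Q}{(D-3)\,S\,\eta^2}.
\label{PhiKK}
\end{equation}

We therefore need the change of the neutral horizon radius when $S$ and all $J_i$
are scaled together. By \eqref{neutral}, holding $J_i/S$ fixed requires
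\begin{equation}
\frac{d\ln a_i}{d\ln r_+}=\frac{\Xi_i\,(1-r_+^2/\ell^2)}{b\,(1+a_i^2/\ell^2)},
\qquad\text{so that}\qquad
\frac{d}{d\ln r_+}\ln\frac{r_+^2+a_i^2}{\Xi_i}=\frac2{1+a_i^2/\ell^2}.
\end{equation}
Consequently
\begin{equation}
\nu\equiv\Big(\frac{\p\ln S}{\p\ln r_+}\Big)_{J_i/S}
=\epsilon-1+\sum_{i=1}^n\frac{2}{1+a_i^2/\ell^2}>0 .
\label{nu}
\end{equation}
To order $q^2$ we have $\eta^2=1+bq^2$, and hence
$\tilde r=r_+[1+(D-3)bq^2/2\nu]$. Combining \eqref{PhiKK} with \eqref{dPhi} and
\eqref{Edef} gives the Einstein--Maxwell potential,
\begin{equation}
\Phi=\Phi_1\big[1+2B\,bq^2\big]+O(Q^5),\qquad
B=\frac{D-3}{4\nu}-\frac12+\frac{(D-1)\,\cE}{(D-2)(D-3)} .
\label{B}
\end{equation}
Integrating the first law at fixed $S$ and $J_i$, we arrive at
\begin{equation}
\boxed{\;M(S,J_i,Q)=M_0+\frac{2\pi r_+}{(D-3)S}\,Q^2
+\frac{32\pi^3r_+^3\,B}{(D-3)^3S^3\,b}\,Q^4+O(Q^6).\;}
\label{mass}
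\end{equation}
This is the main result, with $B$ given by \eqref{B}, $\nu$ by \eqref{nu}, and
$\cE$ by \eqref{E} or \eqref{E45}. No expansion in the spins or in $1/\ell$ has
been made.

\subsection{Asymptotically flat black holes}

For $\ell=\infty$ the neutral parameters are explicit functions of $S$ and $J_i$:
\begin{equation}
\alpha_i=\Big(\frac{2\pi J_i}{S}\Big)^2,\qquad
r_+^{D-2}=\frac{4S}{A_{D-2}\prod_i(1+\alpha_i)},\qquad M_0=\frac{(D-2)S}{4\pi r_+}.
\end{equation}
Also $\nu=D-2$, and the mass takes the form
\begin{equation}
M=M_0\big[1+x+\gamma_2x^2+\gamma_3x^3+\dots\big],\qquad
x=\frac{(D-2)\,Q^2}{2(D-3)M_0^2},
\label{flat}
\end{equation}
with
\begin{equation}
\gamma_2=\frac{2(D-1)}{(D-3)^2}\Big(\cE-\frac{D-3}4\Big).
\label{g2}
\end{equation}
In five dimensions, for example, with two independent spins,
\begin{equation}
M=M_0+\frac{3Q^2}{4M_0}
+\frac{3Q^4}{16M_0^3}\,(\alpha_1+\alpha_2-\alpha_1\alpha_2)+O(Q^6),
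\label{five}
\end{equation}
where $M_0^3=27S^2(1+\alpha_1)(1+\alpha_2)/128\pi$.

Each term of \eqref{flat} has the same scaling weight. Euler's theorem thus
returns the Smarr formula
\begin{equation}
(D-3)M=(D-2)\Big(TS+\sum_i\Omega_iJ_i\Big)+(D-3)\Phi Q ,
\end{equation}
with no extra term, and each quantity in it is now known separately by
differentiation. In particular, if $T_0$ is the neutral temperature, the horizon
Komar charge of \cite{Modak} is
\begin{equation}
K_\chi=2ST=2ST_0\,(1-x-3\gamma_2x^2)
-4M_0x^2\sum_i\alpha_i\frac{\p\gamma_2}{\p\alpha_i}+O(Q^6).
\label{komar}
\end{equation}

\subsection{Limiting cases}

The following comparisons are independent of the derivation above.

\paragraph{Kerr--Newman--AdS.} For $D=4$, equations \eqref{E45} and \eqref{nu}
give $B=ba^2/8r_+^2$. The quartic term of \eqref{mass} is then
$4\pi^3r_+a^2Q^4/S^3$. In our normalisation the exact formula of \cite{CCK} is
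\begin{equation}
M^2=M_0^2+2Q^2\Big(1+\frac S{\pi\ell^2}\Big)+\frac{4\pi Q^4}{S}.
\end{equation}
Expanding the square root gives the same term.

\paragraph{Slow rotation.} To first order in the $\alpha_i$ we find
\begin{equation}
\cE=\frac{D-3}4+\frac{(D-3)^2}{2(D-1)(D-2)}\sum_i\alpha_i,\qquad
B=\frac{(D-3)\,b}{2(D-2)^2}\sum_i\alpha_i .
\label{slowB}
\end{equation}
Thus $B=0$ for a static black hole. This is correct, since the
Reissner--Nordstr\"om--AdS mass is exactly $M_0(1+x)$, with
$x=(D-3)bq^2/2(D-2)$. The slowly rotating solutions \cite{Aliev,Gray} have
$\Omega_i=ba_i/r_+^2$ and $J_i=A_{D-2}\,m(1+x)a_i/8\pi$ in terms of their own
rotation parameters. They therefore add to the static mass the term
\begin{equation}
\frac12\sum_i\Omega_iJ_i=\frac{4\pi b\sum_iJ_i^2}{A_{D-2}\,r_+^2\,m\,(1+x)} .
\label{slow}
\end{equation}
Its $x^2$ coefficient reproduces \eqref{slowB} for all $D$ and $\ell$.

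\paragraph{Equal spins.} Let $D=2p+3$, $\alpha_i=\alpha$ and $\ell=\infty$. Then
\begin{equation}
\cE=\frac p2(1+\alpha)\Big(1-\frac{\alpha}{2p+1}\Big),\qquad
\gamma_2=\frac{(p+1)\,\alpha\,(2p-\alpha)}{2p\,(2p+1)}.
\end{equation}
The neutral black hole becomes extremal as $\alpha\to p$, where
\begin{equation}
\gamma_2\to\frac{(D-1)(D-3)}{8(D-2)},\qquad \frac{d\gamma_2}{d\alpha}\to0 .
\label{ext}
\end{equation}
For $D=5$ the value is $1/3$. This agrees with the extremal solution of \cite{NL},
whose mass is
$\frac32\pi\nu_0^2+\pi q_0^2/8\nu_0^2+\pi q_0^4/288\nu_0^6$ in terms of its spin
and charge parameters $\nu_0$ and $q_0$.

For $D=7$ the value is $3/5$. Mao and L\"u \cite{ML} write the extremal mass as
$\eta_0(J^{4/5}+\eta_2Q^2J^{-4/5}+\eta_4Q^4J^{-12/5})$, with
$\eta_2=2\cdot3^{2/5}/5\pi^{4/5}$. Equation \eqref{ext} gives
\begin{equation}
\eta_4=\frac35\,\eta_2^2=\frac{12\cdot3^{4/5}}{125\,\pi^{8/5}},
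\end{equation}
which is the value they conjectured. By \eqref{komar} and the second part of
\eqref{ext}, the zero of the temperature does not move at this order. This matches
their finding that the extremal entropy is uncorrected, and the near horizon
analysis of \cite{BKN}.

\section{Sixth order correction for equal angular momenta}\label{sec:six}

In this section $\ell=\infty$. We first reduce the $Q^6$ term, for any spins, to
a linear problem on the neutral background. We then solve that problem for equal
spins.

\subsection{Dependence on the dilaton coupling}

Consider the family of theories
\begin{equation}
L_\lambda=R-\frac{\lambda\beta}4(\nabla\psi)^2-\frac14e^{\lambda\beta\psi}F^2,
\qquad \Box\psi=\frac12e^{\lambda\beta\psi}F^2 .
\end{equation}
The case $\lambda=1$ is the KK theory. At $\lambda=0$ the metric and the gauge
field obey the Einstein--Maxwell equations, and we keep $\psi$ as a spectator
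defined by the second equation.

The action is stationary on solutions. The derivative of the Gibbs potential with
respect to a coupling is therefore given by the explicit derivative of the
Lagrangian (see, e.g., \cite{RS}). It equals the derivative of $M$ at fixed $S$,
$J_i$ and $Q$. Using the equation for $\psi$ and integrating by parts,
\begin{equation}
16\pi\,\p_\lambda M=-\int\p_\lambda L_\lambda=-\frac\beta4\int(\nabla\psi)^2 ,
\label{HF}
\end{equation}
where the integrals are taken in the charged solution.

Write $A=q\cA+q^3A_3+\dots$ and $\psi=q^2h+q^4\psi_4+\dots$. As in section
\ref{sec:pot}, the metric is independent of $\lambda$ through order $q^2$. The
Maxwell equation then gives $\p_\lambda A_3=\beta\dot A$, where $\dot A$ is the
$\lambda$-independent solution of
\begin{equation}
\nabla_\mu G^{\mu\nu}=0,\qquad Q[G]=0,\qquad G=d\dot A+hf .
\label{lin}
\end{equation}
The scalar equation gives
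$\Box\,\p_\lambda\psi_4=\frac\beta2(hf^2+2f\cdot d\dot A)$, which is also
independent of $\lambda$. By \eqref{HF}, $M$ is thus a quadratic polynomial in
$\lambda$ through order $q^6$, and
\begin{equation}
16\pi\,\p_\lambda^2M=\frac\beta2\,q^6\int h\,\Box\,\p_\lambda\psi_4
=\frac{\beta^2q^6}4\int\big(2hf\cdot G-h^2f^2\big).
\label{second}
\end{equation}
The Einstein--Maxwell mass is then
\begin{equation}
M\big|_{\lambda=0}=\Big[M-\p_\lambda M+\tfrac12\p_\lambda^2M\Big]_{\lambda=1}+O(q^8).
\label{taylor}
\end{equation}

The first two terms follow from the exact KK solution. Put $p=(D-3)/2$, measure
masses in units of $A_{D-2}m/16\pi$, and define the scale invariant integrals
\begin{equation}
I_j=\frac1{A_{D-2}m}\int h^{j-2}(\nabla h)^2 .
\end{equation}
By \eqref{dil}, $I_2=2\cE$. For $\ell=\infty$ we have $\eta=c$. The KK solution
then has the same $\alpha_i$ as the neutral one, with
$\hat m=m\,c^{-(D-3)/(D-2)}$ and $q=s\,c^{1/(D-2)}$. Its potential $s/c$ obeys
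$\Phi_{\rm KK}=q(1-\Phi_{\rm KK}^2)^{\beta/2}$. Solving this as a series and
integrating the first law,
\begin{equation}
M\big|_{\lambda=1}=2p+1+pq^2-\frac{p\beta}4q^4+\frac{p\beta(5\beta-2)}{24}q^6+\dots
\label{t1}
\end{equation}
In \eqref{HF} we have $\psi=\ln(1+s^2h)$, and the relevant components of
$\sqrt{-g}\,g^{\mu\nu}$ do not depend on $s$. Since
$\hat ms^4=mq^4c^{2-3\beta}$, we get
\begin{equation}
-\p_\lambda M\big|_{\lambda=1}=\frac\beta4\Big[I_2\,q^4
+\Big(\big(1-\tfrac32\beta\big)I_2-2I_3\Big)q^6\Big]+\dots
\label{t2}
\end{equation}
The $q^4$ terms of \eqref{t1} and \eqref{t2} give a second derivation of
\eqref{g2}.

\subsection{Solution for equal spins}

Now let $p$ be an integer, $a_i=a$ and $R^2=r^2+a^2$. The background is
\begin{equation}
ds^2=-dt^2+\frac{dR^2}{V}+R^2\big(\sigma^2+ds^2_{\mathbb{CP}^p}\big)+hk^2,\qquad
k=dt-a\sigma,
\end{equation}
where $\sigma=\sum_i\mu_i^2d\phi_i$ and
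\begin{equation}
h=\frac m{R^{2p}},\qquad
z=\frac{a^2h}{R^2}=\alpha\Big(\frac h{1+\alpha}\Big)^{1+1/p},\qquad V=1-h+z .
\end{equation}
The horizon is at $h=1+\alpha$, and $0\le\alpha<p$. We have
$\sqrt{-g}\propto R^{2p+1}$ and $(d\sigma)^2=8p/R^4$. Using $h$ as the radial
variable, $I_j=2p\int_0^{1+\alpha}h^{j-2}V\,dh$, so that
\begin{equation}
I_2=p(1+\alpha)\Big(1-\frac\alpha{2p+1}\Big),\qquad
I_3=\frac p3(1+\alpha)^2\Big(1-\frac{2\alpha}{3p+1}\Big).
\label{I23}
\end{equation}

To solve \eqref{lin}, note that $2hf=d(h\cA)+h^2dk$. We accordingly set
$\dot A=-\frac12h\cA+\omega$ with $\omega=\omega_t(R)\,dt+v(R)\,\sigma$, which
gives $G=d\omega+\frac12h^2dk$. Since $h$ is constant on the horizon,
\eqref{green} applies to $h\cA$ and gives $\int G\cdot d(h\cA)=0$. Also
$f^2=2\Box h$. The integral in \eqref{second} becomes
\begin{equation}
\int\big(2hf\cdot G-h^2f^2\big)=\int\Big[4h(\nabla h)^2+\frac12h^4(dk)^2+h^2dk\cdot d\omega\Big].
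\label{three}
\end{equation}
The first two terms equal $A_{D-2}m$ times $4I_3$ and
$2p\alpha(1+\alpha)^2/(3p+1)$, respectively. The third is
$-4A_{D-2}\int\varrho v\,dR$, where $\varrho=2p\,ah^2R^{2p-3}$.

The condition $Q[G]=0$ fixes $\p_R\omega_t=-ah\,\p_Rv/[R^2(1+z)]$. The remaining
Maxwell equation is
\begin{equation}
\p_R(\Gamma\,\p_Rv)=4pR^{2p-3}v-\varrho,\qquad \Gamma=\frac{R^{2p-1}V}{1+z}.
\end{equation}
The homogeneous equation has the positive solution $v_0=R^2(1-z/p)$, as one sees
from $\Gamma\p_Rv_0=2R^{2p}V$. Since $\Gamma$ vanishes at the horizon $R=R_+$,
regularity requires
\begin{equation}
\Gamma v_0^2\,\p_R\frac v{v_0}=-\int_{R_+}^R\varrho v_0\,dR=-am\,\cG,\qquad
\cG(h)=\int_h^{1+\alpha}\Big(1-\frac zp\Big)dh .
\end{equation}
An integration by parts, with $v\to0$ at infinity, now gives
\begin{equation}
\int\varrho v\,dR=a^2m^2\int\frac{\cG^2\,dR}{\Gamma v_0^2}=\frac m{2p}\,Y,\qquad
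Y=\int_0^{1+\alpha}\frac{z(1+z)\,\cG^2}{hV(1-z/p)^2}\,dh .
\label{Y}
\end{equation}
In the units of \eqref{t1}, therefore,
\begin{equation}
\frac12\p_\lambda^2M=\beta^2q^6\Big[\frac{I_3}2+\frac{p\,\alpha(1+\alpha)^2}{4(3p+1)}-\frac Y{4p}\Big].
\label{t3}
\end{equation}
We add \eqref{t1}, \eqref{t2} and \eqref{t3}, insert \eqref{I23}, and use
$q^2=(2p+1)x/p$. The sixth order coefficient in \eqref{flat} is found to be
\begin{equation}
\boxed{\;\gamma_3=\frac{(p+1)\,\alpha\,\big[2(2p+1)\alpha^2+3(5p+4)\alpha-6(p^2-1)\big]}
{6p^2(2p+1)}-\frac{(p+1)^2}{p^4}\,Y .\;}
\label{g3}
\end{equation}

The substitution $h=(1+\alpha)y^p$ makes the integrand of $Y$ rational. In five
dimensions it gives
\begin{align}
Y&=\alpha(1+\alpha)^2\int_0^1
\frac{y(1-y)(1+\alpha y^2)\big[1-\frac\alpha3(1+y+y^2)\big]^2}{(1-\alpha y)(1-\alpha y^2)^2}\,dy
\nonumber\\
&=\frac{(1+\alpha)^2}9\left[\frac{(1+\alpha)(1-\alpha)^3}{\alpha^3}\ln(1-\alpha)
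+\frac1{\alpha^2}-\frac3{2\alpha}-\frac23+\frac{37\alpha}{12}\right],
\end{align}
and $\gamma_3=3\alpha^2+\frac23\alpha^3-4Y$.

There are two checks. For small $\alpha$ we have
$Y\simeq\alpha p^2/[(p+1)(2p+1)]$, so that
$\gamma_3\simeq-(p+1)\alpha/(2p+1)$. This is the $x^3$ coefficient required by
\eqref{slow}, for every $p$. In five dimensions, as $\alpha\to1$, we have
$Y\to23/27$ and $dY/d\alpha\to2$. Hence $\gamma_3\to7/27$ and
$d\gamma_3/d\alpha\to0$. The extremal entropy thus stays independent of the charge
at order $Q^6$ as well, in agreement with \cite{BKN}.

\section{Discussions}\label{sec:disc}

We have obtained the fundamental thermodynamic relation of the charged rotating
Einstein--Maxwell black hole through order $Q^4$, for all dimensions and all
spins, in flat and AdS backgrounds. For equal spins in flat space we obtained one
further order. The Smarr formula and the Komar charge considered in \cite{Modak}
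can thereby be evaluated term by term without assuming slow rotation.

These are statements about the coefficients of the expansion in $Q$, under
assumptions (i) and (ii). We have not proved that the series converges. The
derivation is made at nonzero temperature, and the extremal values quoted above
are limits of the nonextremal coefficients. For equal spins these limits agree
with the calculations made directly at extremality.

For unequal spins more care is needed. At the vacuum extremal point
$\alpha_1\alpha_2=1$ in five dimensions, \eqref{five} gives
$T=-2M_0x^2(\sqrt{\alpha_1}-\sqrt{\alpha_2})^2/3S$, so the zero of the truncated
temperature is displaced. The strictly extremal horizons studied in \cite{HS,CL}
instead have a charge independent entropy on the relevant branch. The closed form
horizons of \cite{CL}, however, do not tend to the Myers--Perry horizon as
$Q\to0$. This suggests that the limits $T\to0$ and $Q\to0$ do not commute. We have
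not established this, and make no claim at $T=0$ for unequal spins.

Equations \eqref{second}--\eqref{t2} hold for arbitrary spins. The
general $Q^6$ term in flat space thus requires only the solution of the linear
Maxwell problem \eqref{lin}. It would also be interesting to use \eqref{mass} to
follow the phase transitions of higher dimensional Kerr--AdS black holes as charge
is added.

\appendix
\section{Glossary of formulae for the Kaluza--Klein--AdS black hole}

The following solution of \eqref{KK} is due to Wu \cite{Wu}, who verified it for
$D\le7$. It was derived in all dimensions in \cite{WW}. For $\ell=\infty$ it is the
reduction of a boosted Myers--Perry string \cite{KMNV}. Our $m$ and $\psi$ are
$2m$ and $-(D-2)\Phi$ in the notation of \cite{Wu}. The parameters appearing in
\eqref{KKmetric}--\eqref{KKdata} are those that carry hats in the main text.

Let $\sum_{i=1}^{n+\epsilon}\mu_i^2=1$, with $a_{n+1}=0$ and no angle $\phi_{n+1}$
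in even dimensions. Let $A_{D-2}$ be the area of the unit sphere $S^{D-2}$, and
define
\begin{gather}
\Xi_i=1-\frac{a_i^2}{\ell^2}>0,\qquad \cV=\frac{A_{D-2}}{\prod_i\Xi_i},\qquad
\Theta=\sum_i\frac{\mu_i^2}{\Xi_i},\nonumber\\
W(\rho)=\rho^{\epsilon/2}\prod_{i=1}^n(\rho+a_i^2),\qquad
U=W(r^2)\sum_i\frac{\mu_i^2}{r^2+a_i^2},\qquad h=\frac mU .
\end{gather}
With $c^2=1+s^2$ and $H=1+s^2h$, the metric is
\begin{align}
ds^2=H^{\frac1{D-2}}\bigg[&-\Big(1+\frac{r^2}{\ell^2}\Big)\Theta\,dt^2+\frac{U\,dr^2}\Delta
+\sum_i\frac{r^2+a_i^2}{\Xi_i}\big(d\mu_i^2+\mu_i^2d\phi_i^2\big)\nonumber\\
&-\frac1{(\ell^2+r^2)\Theta}\Big(\sum_i\frac{r^2+a_i^2}{\Xi_i}\mu_id\mu_i\Big)^2
+\frac hH K^2\bigg],
\label{KKmetric}
\end{align}
and the matter fields are $A=shK/H$ and $\psi=\ln H$. Here
\begin{gather}
K=c\,\Theta\,dt-\sum_i\frac{a_i\sqrt{1+s^2a_i^2/\ell^2}}{\Xi_i}\,\mu_i^2d\phi_i,\nonumber\\
\Delta=\Big(1+\frac{r^2}{\ell^2}\Big)\frac{W(r^2)}{r^2}-m\Big(1-\frac{s^2r^2}{\ell^2}\Big).
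\end{gather}
The horizon is at the largest root $r_+$ of $\Delta$, and
\begin{gather}
S=\frac{\cV\,c\,W(r_+^2)}{4r_+\sqrt{1-s^2r_+^2/\ell^2}},\qquad
J_i=\frac{\cV\,m\,c\,a_i\sqrt{1+s^2a_i^2/\ell^2}}{8\pi\,\Xi_i},\nonumber\\
Q=\frac{(D-3)\cV\,m\,c\,s}{16\pi},\qquad \Phi_{\rm KK}=\frac sc\Big(1+\frac{r_+^2}{\ell^2}\Big).
\label{KKdata}
\end{gather}

At $s=0$ this is the neutral black hole of \cite{MP,GLPP}, and we write $k$ for
$K|_{s=0}$. Its thermodynamic data are \cite{GPP}
\begin{gather}
m=\frac{b\,W(r_+^2)}{r_+^2},\qquad S=\frac{\cV\,W(r_+^2)}{4r_+},\qquad
\frac{J_i}S=\frac{b\,a_i}{2\pi\,\Xi_i\,r_+},\nonumber\\
M_0=\frac{\cV m}{16\pi}\Big(\epsilon-1+\sum_{i=1}^n\frac2{\Xi_i}\Big),
\label{neutral}
\end{gather}
and its volume element gives
\begin{equation}
\int X=\cV\int_{r_+}^\infty r\,\langle UX\rangle\,dr .
\label{measure}
\end{equation}
Shifting $t$ and $\phi_i$ by functions of $r$ brings the neutral metric to the
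Kerr--Schild form $\bar g+hk^2$, where $\bar g$ is AdS or flat space \cite{GLPP}.
In that form $k$ includes a $dr$ term, which changes $hk$ only by a gauge
transformation. The vector $k^\mu$ is null, has $k^r=1$, and has no components
along the $\mu_i$.

\end{document}
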